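\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[a4paper,margin=1.2in]{geometry}

\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\ZFCR}{\mathsf{ZFC}^-_{\mathsf R}}
\newcommand{\GB}{\mathsf{GB}}
\newcommand{\GBC}{\mathsf{GBC}}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\KK}{\mathbb K}
\newcommand{\LL}{\mathbb L}
\newcommand{\Aa}{\mathbb A}
\newcommand{\one}{\mathbf 1}
\newcommand{\rest}{{\upharpoonright}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\trcl}{\operatorname{trcl}}
\newcommand{\Col}{\operatorname{Col}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{notation}{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

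\begin{document}

\title[Destroying Replacement by adding a real]{Replacement without the power set axiom, and destroying it by adding a real}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Set forcing preserves $\ZFC$ without the power set axiom when this theory is axiomatized by Collection. Gitman and Johnstone asked whether the same is true when it is axiomatized by Replacement. We show that it is not. We construct a transitive model of the latter theory such that Replacement fails in every set-generic extension that contains a new real, and in particular in every Cohen extension. The instance that fails defines an $\omega$-sequence of countable sets of reals, each of which is the image of a proper class of the ground model. This is the simplest kind of failure possible, in the sense that Replacement for functions whose values are sets of ordinals is always preserved.
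\end{abstract}

\maketitle

\section{Introduction}

While Replacement and Collection are equivalent over the other axioms of $\ZFC$, Zarach showed that they come apart once the power set axiom is dropped (see \cite{Zar96}). Let $\ZFC^-$ denote the resulting theory with Collection, and $\ZFCR$ the one with Replacement. Gitman, Hamkins and Johnstone \cite{GHJ16} showed that several basic tools, among them the \L o\'s theorem, can fail over $\ZFCR$. The status of forcing has been unclear. Set forcing preserves $\ZFC^-$, but the usual proof applies Collection to gather names. In a footnote to the introduction of \cite{GJ14}, Gitman and Johnstone record as an open question whether forcing extensions of models of $\ZFCR$ satisfy Replacement. We know of no earlier answer for any particular nontrivial forcing notion.

In this paper, we give a negative answer. Starting from a countable transitive model of $\ZFC$, we construct \emph{a transitive model $N$ of $\ZFCR$ such that no set-generic extension of $N$ with a new real satisfies Replacement} (Theorem \ref{main}). Thus already Cohen forcing fails to preserve the usual list of axioms of set theory, when the power set axiom is struck from it.

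A related phenomenon appears in work of Holy, Krapf and Schlicht \cite{HKS}. They discovered that without the power set axiom, class forcing can turn a proper class into a set. They also showed that set forcing cannot do this, since each of its names has only set-many possible values in the ground model. We show that set forcing can do it \emph{up to evaluation}. Our model has a uniformly definable sequence of proper classes $C_n$ for $n\in\omega$, whose elements we think of as names. Any new real evaluates all of $C_n$ to a countable set $y_n$, and no set of the extension contains every $y_n$. Most of the work goes into showing that Replacement holds before the real is added. Here we use a criterion for the forcing theorem from \cite{HKS}, and compute truth by reduction to small complete subforcings.

Several further ingredients are due to others. Models that are unions of generic extensions go back to Zarach \cite{Zar82,Zar96}, and are used in \cite{GHJ16} and \cite{GM}. To make the classes $C_n$ definable, we use a variant of Stewart's forcing for adding a Kurepa tree together with its branches (see \cite{Jec71}). L\"ucke \cite{Luc12} used forcing of this kind for coding. We combine it with the device of coding a real by which generics are present in a submodel, as in \cite{JS70}. A definable class of reals modulo finite changes without definable elements first appeared in \cite{KL15}. The closest results on preservation that we know of concern theories that include the power set axiom. Monro \cite{Mon83} showed that forcing can destroy fragments of choice, and Yao \cite{Yao} showed that forcing does preserve Replacement in set theory with urelements, where Collection may also fail.

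The classes $C_n$ are introduced in Section \ref{trace} and coded in Section \ref{coding}. We define $N$ and verify its axioms in Section \ref{reduction}. Sections \ref{hownot} and \ref{how} deal with its generic extensions.

\section{Basic Definitions and Notation}

The axioms of $\ZFCR$ are Extensionality, Foundation, Pairing, Union, Infinity, the schemes of Separation and Replacement, and the statement that every set can be well-ordered. The forcing relation for atomic formulae of a set forcing is defined by a set-like recursion. Hence the usual proof of the forcing theorem works over transitive models of $\ZFCR$.

For class forcing, we adopt the setting of \cite{HKS}. Ground models are countable transitive models $\langle M,\mathcal C\rangle$ of G\"odel--Bernays set theory, and generic filters meet all dense classes in $\mathcal C$. A condition forces a statement if the statement holds for all generic filters containing that condition. Formulae may have class names as parameters. The \emph{forcing theorem} says that the forcing relation for each formula is in $\mathcal C$, and that whatever is true in a generic extension is forced by a condition in the generic filter.

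\begin{theorem}[{\cite[Section 4]{HKS}}, with {\cite[Theorem 4.3]{HKLNS}}]\label{ft}
Let $\PP$ be a notion of class forcing for a countable transitive model of $\GB^-$. If every new set added by $\PP$ is added by a set-sized complete subforcing, then $\PP$ satisfies the forcing theorem for all formulae with class name parameters.
\end{theorem}

The proof defines the forcing relations from no parameters other than $\PP$ and the class names involved. We apply the theorem to increasing unions of set-sized complete subforcings, a case that is due to Zarach \cite{Zar73}.

\begin{notation}
A \emph{node} is an element of $2^{<\omega}$, and a \emph{colouring} is a function from $2^{<\omega}$ to $2$. We represent Cohen forcing by the set $\CC$ of finite partial colourings, and write $\dot f$ for the name of the generic colouring. A \emph{real} is an element of $2^\omega$, and we identify colourings with reals when convenient.
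\end{notation}

Besides the product lemma, we use the following standard facts about a transitive model $V$ of $\ZFC$ (see \cite[Chapter 15]{Jec03} for the background).

\begin{enumerate}[label=(F\arabic*),leftmargin=2.5pc]
\item\label{F1} If $f$ is a Cohen colouring over $V$ and $Y,Y'\in V$ are sets of nodes, then $V[f\rest Y]\cap V[f\rest Y']=V[f\rest(Y\cap Y')]$.
\item\label{F2} A Cohen extension of $V$ contains generic filters for all countable forcing notions in $V$. It is a generic extension, by a countable forcing notion, of each intermediate Cohen extension. The product of a countable forcing notion with $\CC$ is equivalent to $\CC$.
\item\label{F3} If $\kappa$ is regular and uncountable, then forcing of size less than $\kappa$ adds no new sequence of length $\kappa$ all of whose proper initial segments are in $V$.
\end{enumerate}

\section{The Trace Classes}\label{trace}

In this section, we introduce the classes $C_n$. We show that a new real turns each of them into a set, and that nevertheless no new sets are definable from them.

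\begin{definition}
A real $b$ is a \emph{limit} of a set $A$ of nodes if each initial segment of $b$ has infinitely many extensions in $A$. For colourings $f$ and $f'$, we write $f\sim f'$ if $\{s\mid f(s)\neq f'(s)\}$ has only finitely many limits. The \emph{trace} of $f$ on a real $c$ is
\[\tr_c(f)=\langle f(c\rest k)\mid k\in\omega\rangle.\]
\end{definition}

A limit of $A\cup A'$ is a limit of $A$ or of $A'$, so $\sim$ is an equivalence relation. The limits of $A$ are the branches through a tree without terminal nodes. Hence if there are finitely many of them, then they belong to every transitive model of $\ZFC$ that contains $A$, and $\sim$ is absolute.

For the rest of this section, fix a countable transitive model $\langle U,\mathcal D\rangle$ of $\GBC$. Let $g=\langle g_k\mid k\in\omega\rangle$ be generic over $U$ for the finite support product of $\omega$ copies of $\CC$.

\begin{definition}\label{RC}
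Let $U_m=U[g\rest m]$ and $U_*=\bigcup_{m\in\omega}U_m$. Let $R$ be the set of colourings in $U_*$, let
\[C_n=\{f\in R\mid f\sim g_{2n}\},\]
and let $C=\langle C_n\mid n\in\omega\rangle$.
\end{definition}

Both $R$ and $C$ are elements of $U[g]$. No $C_n$ is a subset of any $U_m$, for we may alter $g_{2n}$ arbitrarily along a fixed branch. The colourings $g_k$ with odd $k$ will serve as spare coordinates.

\begin{lemma}\label{toset}
Let $\PP\in U_m$, let $H$ be $\PP$-generic over $U_*$, and let $c\in U_m[H]\setminus U_*$ be a real. Then
\[y_n=\{\tr_c(f)\mid f\in C_n\}\]
is the set of reals that differ from $\tr_c(g_{2n})$ in finitely many places. If $2n\geq m$, then $y_n\notin U_m[H]$.
\end{lemma}

\begin{proof}
Let $f\in C_n$ and let $A$ be the set of nodes at which $f$ and $g_{2n}$ differ. All limits of $A$ are in $U_*$. So $c$ is not a limit of $A$, and only finitely many of its initial segments are in $A$. Since $C_n$ is closed under finite changes, the first statement follows.

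If $2n\geq m$, then $\PP\in U_{2n}$ and $H$ is generic over $U_{2n}[g_{2n}]$. By the product lemma, $g_{2n}$ is Cohen over $U_{2n}[H]$. This model contains $c$, so it does not contain $\tr_c(g_{2n})$.
\end{proof}

\begin{definition}
A set is \emph{$m$-definable} if it is the unique solution in $U[g]$ of a formula whose parameters are $R$, $C$, elements of $U_m$, and predicates from $\mathcal D$. A generic sequence $g'$ \emph{matches} $g$ if $U[g']=U[g]$, and $g'$ gives rise to the same $R$ and $C$ as $g$.
\end{definition}

Note that changing finitely many bits of a generic sequence produces a matching one.

\begin{lemma}\label{subsets}
Every $m$-definable subset of $U_m$ is an element of $U_m$.
\end{lemma}

\begin{proof}
Such a set $x$ is contained in some $A\in U_m$. We force over $U_m$ with the coordinates $k\geq m$. Any two conditions can be made compatible by flipping finitely many bits, and this does not affect $U[g]$, $R$ or $C$. So for $a\in A$, the trivial condition decides whether $a$ belongs to the set given by the definition of $x$. Thus $x\in U_m$.
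\end{proof}

The next lemma is the combinatorial core of the paper. It says that any new information in a Cohen colouring can be changed without leaving its $\sim$-class.

\begin{lemma}\label{change}
Let $f$ be a Cohen colouring over a countable transitive model $V$ of $\ZFC$. Let $A\in V$, let $\dot x\in V$ be a $\CC$-name, and let $q_0\subseteq f$ be a condition that forces $\dot x\subseteq\check A$ and $\dot x\notin\check V$. Then every Cohen extension of $V[f]$ contains a colouring $f'\supseteq q_0$ that is Cohen over $V$, such that $f'\sim f$ and $\dot x^{f'}\notin V[f]$.
\end{lemma}

\begin{proof}
For a node $t$, let $Y_t$ be the set of nodes that do not extend $t$. In $V[f]$, let $\Aa$ consist of all pairs $\langle q,t\rangle$ such that $q\supseteq q_0$ is in $\CC$ and forces over $V$ that
\[\dot x\notin\check V[\dot f\rest Y_t].\]
Let $\langle q',t'\rangle\leq\langle q,t\rangle$ if $q'\supseteq q$, $t'\supseteq t$, and $q'$ agrees with $f$ on $(\dom q'\setminus\dom q)\cap Y_t$. This is a countable partial order, and it contains $\langle q_0,\emptyset\rangle$.

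Given $\langle q,t\rangle\in\Aa$, let $f_q$ be the result of overwriting $f$ by $q$, and let $x_q=\dot x^{f_q}$. Then $f_q$ is Cohen over $V$, and therefore $x_q\notin V[f_q\rest Y_t]$. Let $Q$ be the set of all $q'\supseteq q$ in $\CC$ that agree with $f_q$ on $\dom q'\cap Y_t$. Then $\langle q',t\rangle\leq\langle q,t\rangle$ for every $q'\in Q$. In particular, this holds if $q\subseteq q'\subseteq f_q$. So for every dense $D\subseteq\CC$ in $V$, the pair $\langle q,t\rangle$ has an extension whose first component is in $D$.

\begin{claim}\label{c1}
The pair $\langle q,t\rangle$ has an extension whose second component is longer than $t$.
\end{claim}
\begin{proof}
We have $Y_{t^\frown0}\cap Y_{t^\frown1}=Y_t\cup\{t\}$. By \ref{F1}, there is $\epsilon<2$ with $x_q\notin V[f_q\rest Y_{t^\frown\epsilon}]$. Some $q'$ with $q\subseteq q'\subseteq f_q$ forces this, and $\langle q',t^\frown\epsilon\rangle$ is as required.
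\end{proof}

\begin{claim}\label{c2}
For every $z\subseteq A$ in $V[f]$, there are $q'\in Q$ and $a\in A$ such that $q'$ decides whether $\check a\in\dot x$, and does so in disagreement with $z$.
\end{claim}
\begin{proof}
It suffices to find two elements of $Q$ that decide some statement $\check a\in\dot x$ differently. If there were none, then we would have
\[x_q=\{a\in A\mid\exists q'\in Q\ (q'\Vdash\check a\in\dot x)\}.\]
Since $Q\in V[f_q\rest Y_t]$, this would put $x_q$ into $V[f_q\rest Y_t]$.
\end{proof}

By \ref{F2}, the given Cohen extension contains an $\Aa$-generic filter over $V[f]$. Let $f'$ be the union of the first components of its elements. Then $f'$ extends $q_0$ and is Cohen over $V$, and $\dot x^{f'}\notin V[f]$ by Claim \ref{c2}. If $\langle q,t\rangle$ is in the filter, then $f'$ agrees with $f$ on $Y_t\setminus\dom q$. So every limit of the set where $f$ and $f'$ differ extends $t$. By Claim \ref{c1}, there is at most one such limit.
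\end{proof}

\begin{lemma}\label{elements}
Every $m$-definable element of $U_*$ is an element of $U_m$.
\end{lemma}

\begin{proof}
Suppose that $y\in U_*\setminus U_m$ is $m$-definable by the formula $\varphi$. Let $l\geq m$ be such that $y\in U_{l+1}\setminus U_l$, and write $V=U_l$ and $f=g_l$. Pick $x\in\trcl(\{y\})\setminus V$ of minimal rank. Then $x\subseteq A$ for some $A\in V$, and $x=\dot x^f$ for some $\CC$-name $\dot x\in V$.

We force over $V$ with the coordinates $k\geq l$, reading $\dot x$ as a name for the coordinate $l$. Some condition in the generic filter forces that
\begin{equation}\tag{$*$}
\varphi\text{ has a unique solution }v\text{, and }\dot x\in\trcl(\{v\}).
\end{equation}
Flipping finitely many bits on coordinates above $l$ does not affect $(*)$. Hence $(*)$ is forced by a condition $q_0\subseteq f$ that only concerns the coordinate $l$. We may assume that $q_0$ also forces $\dot x\subseteq\check A$ and $\dot x\notin\check V$.

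Fix an odd $k>l$, and write $V[f][g_k]=V[f][e_1][e_2]$ for mutually generic Cohen reals $e_1$ and $e_2$ over $V[f]$. Let $f'\in V[f][e_1]$ be given by Lemma \ref{change}. By \ref{F2}, $V[f][e_1]$ is an extension of $V[f']$ by a countable forcing notion. So, again by \ref{F2}, there is a Cohen colouring $e'$ over $V[f']$ with
\[V[f'][e']=V[f][g_k].\]
Let $g'$ be obtained from $g$ by replacing $g_l$ with $f'$ and $g_k$ with $e'$. The remaining coordinates above $l$ are generic over the displayed model, so $g'$ is generic over $U$. Moreover $g'\rest l=g\rest l$, and $U[g'\rest n]=U_n$ for all $n>k$. Since $f'\sim f$ and $k$ is odd, $g'$ matches $g$.

Thus $\varphi$ defines the same set $y$ with respect to $g'$. Since $q_0\subseteq f'$, it follows from $(*)$ that $\dot x^{f'}\in\trcl(\{y\})\subseteq V[f]$. This contradicts the choice of $f'$.
\end{proof}

\section{Anchors and Markers}\label{coding}

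We need to make $C$ definable, in a way that survives set forcing and does not single out any element of any $C_n$. In this section, we introduce the forcing that will be used for this. A colouring will later be attached to each of a large number of generic sequences, called anchors, and its values will be recorded by the presence or absence of further generic sequences, called markers.

From now on, fix a countable transitive model $M$ of $\ZFC+V=L$, equipped with its definable classes. The following definitions take place in $M$.

\begin{definition}
A \emph{level} is a cardinal of the form $\aleph_{\alpha+2}$, and a \emph{slot} is a pair $\langle n,\nu\rangle\in\omega\times\omega$.
\begin{enumerate}[label=(\arabic*),leftmargin=2pc]
\item An \emph{anchor} of level $\kappa$ is a tuple $i=\langle\kappa,n,\nu,\xi\rangle$, where $\langle n,\nu\rangle$ is a slot and $\xi<\kappa$. Its \emph{type} is $n$.
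\item A \emph{marker} of level $\kappa$ is a triple $j=\langle i,s,\eta\rangle$, where $i$ is an anchor of level $\kappa$, $s$ is a node and $\eta<\kappa$. Its \emph{type} is $\langle n,s\rangle$, where $n$ is the type of $i$.
\item An \emph{index} is an anchor or a marker. A class of indices is \emph{closed} if it contains the anchor of each of its markers. A \emph{support} is a finite closed set of indices.
\end{enumerate}
\end{definition}

Limit ordinals are always nonzero below. A binary sequence of limit length is \emph{null} if it is eventually $0$.

\begin{definition}
For a level $\kappa$, a condition $p$ in $\KK_\kappa$ consists of
\begin{enumerate}[label=(\arabic*),leftmargin=2pc]
\item an ordinal $\alpha^p<\kappa$, its \emph{height},
\item a set $t^p$ of fewer than $\kappa$ tuples $\langle n,s,a,b\rangle$, where $n\in\omega$, $s$ is a node, and $a,b\in2^\beta$ for some limit ordinal $\beta\leq\alpha^p$, the \emph{length} of the tuple, and
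\item a closed set $d^p$ of fewer than $\kappa$ indices of level $\kappa$, with a sequence $u^p_i\in2^{\alpha^p}$ for each $i\in d^p$.
\end{enumerate}
We require that whenever $j\in d^p$ is a marker of type $\langle n,s\rangle$ with anchor $i$, and $\beta\leq\alpha^p$ is a limit ordinal, then
\[u^p_j\rest\beta\text{ is null}\quad\text{or}\quad\langle n,s,u^p_i\rest\beta,u^p_j\rest\beta\rangle\in t^p.\]
We let $q\leq p$ if $\alpha^q\geq\alpha^p$, $t^p$ is the set of tuples in $t^q$ of length at most $\alpha^p$, $d^q\supseteq d^p$, and $u^q_i\supseteq u^p_i$ for all $i\in d^p$.

Let $\KK$ be the Easton support product of the $\KK_\kappa$ over all levels. For $p\in\KK$, let $d^p$ be the set of indices that $p$ mentions at any level. If $E$ is closed, then $p\rest E$ is obtained by deleting all indices outside $E$, keeping the heights and the sets $t^p$. Let $\KK\rest E=\{p\rest E\mid p\in\KK\}$.
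\end{definition}

\begin{lemma}\label{basic}
Let $E$ be closed.
\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=2pc]
\item Each $\KK_\kappa\rest E$ is ${<}\kappa$-closed and has size at most $\kappa$.
\item If $p,q\in\KK$, $d^p\cap d^q\subseteq E$, and $p\rest E$ and $q\rest E$ are compatible, then $p$ and $q$ are compatible. In particular, $\KK\rest E$ is a complete subforcing of $\KK$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), the bound on the size follows from the $\mathsf{GCH}$. Given a descending sequence of length less than $\kappa$, take unions in all components. If the heights are eventually constant, this gives a lower bound. Otherwise, their supremum $\alpha$ is a limit ordinal, and we add the tuple $\langle n,s,u_i,u_j\rangle$ for each marker $j$ that has appeared, where $\langle n,s\rangle$ is its type and $i$ is its anchor. We call the result the \emph{canonical lower bound}. It has no other tuples of length $\alpha$.

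For (2), let $e\in\KK\rest E$ extend both restrictions. At each level, extend the sequences of $p$ and of $q$ with indices outside $E$ by zeros to the height of $e$, and add them to $e$. The sequence of a marker that is extended in this way is null at all new limit ordinals. So we obtain a condition, and it extends $p$ and $q$.
\end{proof}

The product of the factors below a level $\kappa$ has size less than $\kappa$, and the product of those above $\kappa$ is ${\leq}\kappa$-closed. So Easton's analysis \cite{Eas70} (see also \cite[Chapter 2]{Fri00}) applies to $\KK$ and to each $\KK\rest F$ for a support $F$. These forcing notions preserve $\GBC$, keep all levels regular, and add no new $\omega$-sequences.

Fix a $\KK$-generic filter $K$ over $M$, and a sequence $g$ as in Section \ref{trace} that is generic over $M[K]$. Let $T_\kappa$ be the union of the sets $t^p$ at level $\kappa$ for $p\in K$. For an index $i$ of level $\kappa$, let $u_i\in2^\kappa$ be the union of the $u^p_i$ for $p\in K$. By genericity, the $u_i$ are pairwise distinct and not null. For a support $F$, let $K\rest F=K\cap(\KK\rest F)$ and
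\[M_{F,m}=M[K\rest F][g\rest m].\]
Each $M_{F,m}$ is a model of $\ZFC$ that contains every $T_\kappa$. By the product lemma, $K$ is generic over $M[g]$ and over each $M[g\rest m]$. Since $\KK$ adds no $\omega$-sequences, Definition \ref{RC} yields the same $R$ and $C$ for $U=M$ as for $U=M[K\rest F]$.

\begin{lemma}\label{absent}
If $F$ is a support and $j\notin F$ is a marker, then $u_j\notin M_{F,m}$.
\end{lemma}

\begin{proof}
Let $\sigma\in M[g\rest m]$ be a $\KK\rest F$-name. Let $p$ be a condition that mentions $j$, with height $\alpha$ at the level of $j$. Extend $p\rest F$ in $\KK\rest F$ to a condition of greater height at this level that decides whether $\sigma(\alpha)=1$. Amalgamate this condition with $p$ as in Lemma \ref{basic}, except that the first new bit of $u_j$ is chosen to disagree with the decision. This shows that it is dense to force $\sigma\neq\dot u_j$.
\end{proof}

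\begin{lemma}\label{intersection}
If $F_1$ and $F_2$ are supports and $F_0=F_1\cap F_2$, then $M_{F_1,m}\cap M_{F_2,m}=M_{F_0,m}$.
\end{lemma}

\begin{proof}
A counterexample of minimal rank is a subset of a set in $M_{F_0,m}$, and that set can be well-ordered in $M_{F_0,m}$. So it suffices to consider a set of ordinals $x$ in the intersection.

We force over $M[g\rest m]$. For $k=1,2$, let $\sigma_k$ be a $\KK\rest F_k$-name for $x$, and let $p\in K\rest(F_1\cup F_2)$ force that $\sigma_1=\sigma_2$. We claim that $\alpha\in x$ if and only if some $q\leq p\rest F_1$ in $\KK\rest F_1$ with $q\rest F_0\in K$ forces that $\check\alpha\in\sigma_1$. This defines $x$ over $M_{F_0,m}$ from the class $K\rest F_0$, so it will finish the proof.

The forward direction is immediate. Suppose that there is such a $q$, but that $\alpha\notin x$. Pick $q'\leq p\rest F_2$ in $K\rest F_2$ forcing that $\check\alpha\notin\sigma_2$. Both $q\rest F_0$ and $q'\rest F_0$ are in $K$, so $q$ and $q'$ are compatible by Lemma \ref{basic}. A common extension lies below $p$ and forces $\sigma_1\neq\sigma_2$, a contradiction.
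\end{proof}

\begin{definition}
Given $a,b\in2^\kappa$, we say that $\langle a,b\rangle$ is an \emph{$\langle n,s\rangle$-pair for $T_\kappa$} if $b$ is not null, and for each limit ordinal $\beta<\kappa$, either $b\rest\beta$ is null or $\langle n,s,a\rest\beta,b\rest\beta\rangle\in T_\kappa$.
\end{definition}

This notion is absolute between transitive models. Suppose that such a pair lies in a model of $\ZFC$ in which $\kappa$ is regular. Then $b\rest\beta$ is non-null for unboundedly many limit ordinals $\beta<\kappa$. Hence all proper initial segments of $a$ and $b$ are in $M$.

\begin{lemma}\label{pairs}
The $\langle n,s\rangle$-pairs for $T_\kappa$ in $M[K][g]$ are exactly the pairs $\langle u_i,u_j\rangle$, where $j$ is a marker of level $\kappa$ and type $\langle n,s\rangle$, and $i$ is its anchor.
\end{lemma}

\begin{proof}
The listed pairs are clearly $\langle n,s\rangle$-pairs. By Easton's lemma, the factors above $\kappa$ add no subsets of $\kappa$ to the extension by the remaining factors and $g$. By \ref{F3}, the factors below $\kappa$ and $g$ add no $\langle n,s\rangle$-pairs to the extension by $\KK_\kappa$. So it is enough to consider forcing with $\KK_\kappa$ over $M$.

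Suppose that $p_0\in\KK_\kappa$ forces that $\langle\dot a,\dot b\rangle$ is an $\langle n,s\rangle$-pair that is not on our list. Using ${<}\kappa$-closure, we choose conditions $p_{k+1}\leq p_k$ and ordinals $\gamma_k$ with $\alpha^{p_k}<\gamma_k\leq\alpha^{p_{k+1}}$, such that $p_{k+1}$ decides $\dot a\rest\gamma_k$ and $\dot b\rest\gamma_k$, and forces the following.
\begin{itemize}[leftmargin=2pc]
\item The sequence $\dot b$ takes the value $1$ somewhere in $[\alpha^{p_k},\gamma_k)$.
\item For each marker $j\in d^{p_k}$ of type $\langle n,s\rangle$, with anchor $i$, the pair $\langle\dot a,\dot b\rangle$ differs from $\langle\dot u_i,\dot u_j\rangle$ below $\gamma_k$.
\end{itemize}
Let $q$ be the canonical lower bound, and let $\alpha=\sup_k\gamma_k$ be its height. Then $q$ decides $\langle\dot a\rest\alpha,\dot b\rest\alpha\rangle$ to be some $\langle a,b\rangle$. The sequence $b$ is not null, and $\langle n,s,a,b\rangle\notin t^q$. So $q$ forces that $\langle\dot a,\dot b\rangle$ is not an $\langle n,s\rangle$-pair, a contradiction.
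\end{proof}

\section{Reduction to Supports}\label{reduction}

In this section, we define our model and show that it satisfies $\ZFCR$. To this end, we reduce statements about it to statements about a single support, to which the results of Section \ref{trace} apply.

In $M[g]$, let $\LL$ consist of the finite partial functions $\lambda$ on slots with $\lambda(n,\nu)\in C_n$ for all $\langle n,\nu\rangle\in\dom\lambda$, ordered by reverse inclusion. This is the finite support product of the collapses $\Col(\omega,C_n)$. Let $\Lambda$ be the function added by an $\LL$-generic filter over $M[K][g]$. For each $n$, it maps the slots $\langle n,\nu\rangle$ onto $C_n$.

\begin{definition}
For an anchor $i=\langle\kappa,n,\nu,\xi\rangle$, let $f_i=\Lambda(n,\nu)$. A marker $\langle i,s,\eta\rangle$ is \emph{active} if $f_i(s)=1$, and a support is \emph{active} if all of its markers are. Let
\[N=\bigcup\{M_{F,m}\mid F\text{ is an active support and }m\in\omega\}.\]
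We write $S(F)$ for the set of slots of the anchors in $F$.
\end{definition}

For the rest of this section, $\Vdash$ refers to forcing with $\KK\times\LL$ over $M[g]$, and $G$ is the generic filter given by $K$ and $\Lambda$. This forcing is an increasing union of set-sized complete subforcings, so Theorem \ref{ft} applies to it. Let $\dot N$ be the class of all $\langle\tau,\langle\one,\lambda\rangle\rangle$ such that, for some support $F$,
\begin{itemize}[leftmargin=2pc]
\item $\tau$ is a $\KK\rest F$-name that lies in $L[z]$ for some $z\in R$, and
\item $S(F)\subseteq\dom\lambda$, and $\lambda$ makes all markers in $F$ active.
\end{itemize}
Then $\dot N^G=N$. Both $\KK\times\LL$ and $\dot N$ are definable in $M[g]$ from $R$ and $C$. Hence so is the forcing relation for each formula relativized to $\dot N$.

\begin{definition}
A \emph{symmetry} is a permutation $\rho$ of the indices that is definable in $M$, together with a permutation $\bar\rho$ of the slots that preserves first coordinates and moves only finitely many slots, such that $\rho$ has the form
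\[\langle\kappa,n,\nu,\xi\rangle\mapsto\langle\kappa,\bar\rho(n,\nu),\xi'\rangle,\qquad\langle i,s,\eta\rangle\mapsto\langle\rho(i),s,\eta'\rangle,\]
with $\xi'=\xi$ and $\eta'=\eta$ for all but set-many indices.
\end{definition}

Symmetries are coded by sets in $M$. They act as automorphisms of $\KK\times\LL$ by renaming indices and slots. Let $G'$ be any generic filter, with first component $K'$. Then
\[M[(\rho K')\rest\rho F]=M[K'\rest F],\]
and $\rho F$ is active for $\rho G'$ just in case $F$ is active for $G'$. Therefore $\dot N^{\rho G'}=\dot N^{G'}$. If $\rho$ fixes $F$ pointwise, then in addition every $\KK\rest F$-name has the same value under $G'$ and $\rho G'$.

\begin{lemma}\label{moving}
Let $F\subseteq F'$ be supports. Let $\langle p,\lambda\rangle$ and $\langle q,\lambda'\rangle$ be conditions such that $p\rest F$ and $q\rest F$ are compatible, and such that $\lambda$ and $\lambda'$ are defined and agree on $S(F)$. Then there is a symmetry $\rho$ fixing $F$ pointwise, such that $\rho\langle p,\lambda\rangle$ is compatible with $\langle q,\lambda'\rangle$ and $F'\cap\rho F'=F$.
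\end{lemma}

\begin{proof}
Choose $\bar\rho$ so that it fixes $S(F)$ pointwise and moves $\dom\lambda\setminus S(F)$ off $\dom\lambda'$. At each level $\kappa$, the set $d^p\cup d^q\cup F'$ has size less than $\kappa$, and it is empty at all but set-many levels. We may thus choose the last coordinates $\xi'$ and $\eta'$ so that $\rho$ fixes $F$ pointwise and moves $(d^p\cup F')\setminus F$ off $d^q\cup F'$. Then $\rho\lambda$ is compatible with $\lambda'$. Since $(\rho p)\rest F=p\rest F$ and $d^{\rho p}\cap d^q\subseteq F$, Lemma \ref{basic} shows that $\rho p$ is compatible with $q$.
\end{proof}

\begin{lemma}\label{truth}
Let $F$ be an active support, let $U=M[K\rest F]$, and let $\varphi$ be a formula. Then $\{v\in U_*\mid N\models\varphi(v)\}$ is definable in $U[g]$ from $R$, $C$, $\Lambda\rest S(F)$ and the predicate $K\rest F$.
\end{lemma}

\begin{proof}
Let $\tau\in M[g]$ be a $\KK\rest F$-name, and suppose that $\langle p,\lambda\rangle\Vdash\varphi^{\dot N}(\tau)$, where $S(F)\subseteq\dom\lambda$. We claim that $\langle p\rest F,\lambda\rest S(F)\rangle$ forces the same. Otherwise, it has an extension $\langle q,\lambda'\rangle$ that forces $\neg\varphi^{\dot N}(\tau)$. Let $\rho$ be given by Lemma \ref{moving}, and let $G'$ be a generic filter that contains $\rho\langle p,\lambda\rangle$ and $\langle q,\lambda'\rangle$. Then $G'$ and $\rho^{-1}G'$ give the same values to $\dot N$ and to $\tau$, but disagree about $\varphi$. This is impossible.

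It follows that $v\in U_*$ and $N\models\varphi(v)$ if and only if there are $z\in R$, a $\KK\rest F$-name $\tau\in L[z]$ with $\tau^{K\rest F}=v$, and $p\in K\rest F$, such that
\[\langle p,\Lambda\rest S(F)\rangle\Vdash\varphi^{\dot N}(\tau).\]
This forcing relation is definable in $M[g]$ from $R$ and $C$. Finally, $U[g]$ has the same reals as $M[g]$. So $M[g]$ is definable in $U[g]$ without parameters, as the union of the models $L[z]$ for all reals $z$.
\end{proof}

\begin{lemma}\label{samesupport}
Let $F$ be an active support and let $U=M[K\rest F]$. If $y\in N$ is definable in $N$ from a parameter in $U_*$, then $y\in U_*$.
\end{lemma}

\begin{proof}
Let $y$ be the unique solution of $\varphi(\cdot,\tau^G)$ in $N$, where $\tau\in M[g]$ is a $\KK\rest F$-name. Pick $F'\supseteq F$ and $l$ with $y\in M_{F',l}$, and a $\KK\rest F'$-name $\sigma\in M[g\rest l]$ for $y$. Let $\langle p,\lambda\rangle\in G$ force that $\sigma$ is the unique solution of $\varphi(\cdot,\tau)$ in $\dot N$, where $S(F)\subseteq\dom\lambda$.

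Consider the conditions that lie below $\rho\langle p,\lambda\rangle$ for some symmetry $\rho$ that fixes $F$ pointwise and satisfies $F'\cap\rho F'=F$. By Lemma \ref{moving}, they form a definable class that is dense below $\langle p,\lambda\rangle$. So $\rho\langle p,\lambda\rangle\in G$ for some such $\rho$. The filter $\rho^{-1}G$ contains $\langle p,\lambda\rangle$, and it gives the same values to $\dot N$ and $\tau$ as $G$ does. Hence
\[y=\sigma^{\rho^{-1}G}\in M_{\rho F',l}.\]
By Lemma \ref{intersection}, $y\in M_{F,l}$.
\end{proof}

Combining these lemmata with those of Section \ref{trace} yields the following.

\begin{theorem}\label{model}
$N$ is a model of $\ZFCR$.
\end{theorem}

\begin{proof}
Since $N$ is a directed union of transitive models of $\ZFC$, only Separation and Replacement need proof. Let $A,v\in N$. Choose an active support $F$, let $U=M[K\rest F]$, and choose $m$, in such a way that $A$, $v$ and $\Lambda\rest S(F)$ are in $U_m=M_{F,m}$. This is possible because $\Lambda\rest S(F)$ is a finite function with values in $R$.

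By Lemma \ref{truth}, each set of the form $\{x\in A\mid N\models\varphi(x,v)\}$ is $m$-definable. By Lemma \ref{subsets}, it belongs to $U_m$. This proves Separation.

Now suppose that for each $x\in A$, there is a unique $y_x\in N$ with $N\models\varphi(x,y_x,v)$. By Lemma \ref{samesupport}, $y_x\in U_*$. By Lemma \ref{truth}, $y_x$ is $m$-definable, using a single formula with the parameter $x\in U_m$. So $y_x\in U_m$ by Lemma \ref{elements}. The collection $\{y_x\mid x\in A\}$ is a set in $U[g]$, by Replacement in that model with the predicate $K\rest F$. It is an $m$-definable subset of $U_m$, so it belongs to $U_m$ by Lemma \ref{subsets}.
\end{proof}

\section{How not to destroy Replacement}\label{hownot}

Before we turn to the counterexample, we show that it cannot be made simpler by using reals in place of countable sets of reals. The argument is a variant of the proof in \cite[Section 6]{HKS} that set forcing has bounded names.

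\begin{lemma}\label{ordinals}
Let $W$ be a countable transitive model of $\ZFCR$, and let $H$ be generic over $W$ for some $\PP\in W$. Suppose that $\varphi$ defines a function on a set in $W[H]$, and that all values of this function are sets of ordinals. Then its range is in $W[H]$.
\end{lemma}

\begin{proof}
Let $p\in H$ force the hypothesis, with $\dot A$ a name for the domain. Consider the pairs $\langle q,\sigma\rangle$ such that $q\leq p$, $\sigma\in\dom\dot A$, and $q\Vdash\sigma\in\dot A\wedge\varphi(\sigma,\tau)$ for some name $\tau$. For such a pair, let
\[E(q,\sigma)=\{\alpha\mid q\Vdash\check\alpha\in\tau\}.\]
This is a set, for it is bounded by the rank of $\tau$, and it does not depend on the choice of $\tau$. By Replacement, $E\in W$. Let $\tau_\sigma=\{\langle\check\alpha,q\rangle\mid\alpha\in E(q,\sigma)\}$. If $\sigma^H\in\dot A^H$, then $\tau_\sigma^H$ is the value of the function at $\sigma^H$. So $\{\langle\tau_\sigma,r\rangle\mid\langle\sigma,r\rangle\in\dot A\}$ is a name for the range.
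\end{proof}

\section{How to destroy Replacement}\label{how}

The proof of Lemma \ref{ordinals} works because sets of ordinals have canonical names. We now show that the sets $y_n$ from Lemma \ref{toset} are definable in the generic extensions of $N$, although $N$ has no set that provides names for all of them.

Fix a forcing notion $\PP\in N$ and a $\PP$-generic filter $H$ over $N$. Then $N[H]$ is the directed union of the models $M_{F,m}[H]$, where $F$ is active and $\PP\in M_{F,m}$. Fix one such $M_{F_0,m_0}$, and a level $\kappa$ that is larger than the size of $\PP$ in this model.

\begin{lemma}\label{decode}
For $n\in\omega$ and a colouring $f\in N[H]$, we have $f\in C_n$ if and only if $f$ is not constantly $0$, and $N[H]$ satisfies
\[\exists a\ \forall s\in2^{<\omega}\ \bigl(f(s)=1\leftrightarrow\exists b\ (\langle a,b\rangle\text{ is an }\langle n,s\rangle\text{-pair for }T_\kappa)\bigr).\]
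\end{lemma}

\begin{proof}
Let $\langle a,b\rangle\in N[H]$ be an $\langle n,s\rangle$-pair for $T_\kappa$. It lies in $M_{F,m}[H]$ for some active $F\supseteq F_0$ and some $m\geq m_0$, and $\kappa$ is regular in this model. By \ref{F3}, the pair lies in $M_{F,m}$. By Lemma \ref{pairs}, it has the form $\langle u_i,u_j\rangle$ for a marker $j$ of level $\kappa$ and type $\langle n,s\rangle$, with anchor $i$. By Lemma \ref{absent}, $j\in F$, so $j$ is active. Conversely, if such a marker $j$ is active, then $\{i,j\}$ is an active support, and $\langle u_i,u_j\rangle\in N$.

Now let $a\in N[H]$, and consider the set of nodes $s$ such that $a$ is the first component of some $\langle n,s\rangle$-pair in $N[H]$. If $a=u_i$ for an anchor $i$ of level $\kappa$ and type $n$, then this set is $\{s\mid f_i(s)=1\}$, since the $u_i$ are pairwise distinct. Otherwise, it is empty. For every anchor $i$, both $u_i$ and $f_i$ are in $N$. The colourings $f_i$ for anchors of level $\kappa$ and type $n$ are exactly the elements of $C_n$. None of them is constantly $0$, since every real is a limit of $\{s\mid g_{2n}(s)=1\}$.
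\end{proof}

We arrive at our main result.

\begin{theorem}\label{main}
If there is a countable transitive model of $\ZFC$, then there is a countable transitive model $N$ of $\ZFCR$ with the same ordinals, such that Replacement fails in every set-generic extension of $N$ that contains a new real. In each such extension, there is a definable $\omega$-sequence of countable sets of reals whose range is not a set.
\end{theorem}

\begin{proof}
Let $M$ be the constructible universe of the given model, and let $N$ be as above. By Theorem \ref{model}, $N\models\ZFCR$. Let $N[H]$ be a generic extension by $\PP\in N$, and let $c\in N[H]\setminus N$ be a real.

Consider any active support $F$ and any $m$ such that $\PP\in M_{F,m}$ and $c\in M_{F,m}[H]$. We apply Lemma \ref{toset} with $U=M[K\rest F]$. It shows that
\[y_n=\{\tr_c(f)\mid f\in C_n\}\]
is the set of finite variants of $\tr_c(g_{2n})$. In particular, $y_n$ is a countable set of reals in $N[H]$. By Lemma \ref{decode}, the map $n\mapsto y_n$ is definable in $N[H]$ from $T_\kappa$ and $c$, for any sufficiently large level $\kappa$.

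Suppose that $\{y_n\mid n\in\omega\}\in N[H]$. By enlarging $F$ and $m$, we may assume that this set is in $M_{F,m}[H]$. But $M_{F,m}[H]$ is transitive, and by Lemma \ref{toset} it does not contain $y_n$ when $2n\geq m$. This is a contradiction.
\end{proof}

\begin{remark}
The formula whose instance of Replacement fails is the same in all of these extensions. Only its parameters vary. The usual passage to finite fragments therefore gives a relative consistency result. If $\ZFC$ is consistent, then so is $\ZFCR$ together with the statement that Cohen forcing forces the negation of this instance.
\end{remark}

\section{Open Questions}

The coding in Section \ref{coding} relies on uncountable regular cardinals, although the argument of Section \ref{trace} only concerns reals. Possibly it could be replaced by coding with Jensen reals, in the manner of \cite{FGK19}.

\begin{question}
Is there a model of $\ZFCR$ in which every set is countable, and over which Cohen forcing destroys Replacement?
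\end{question}

Our method needs a new real along which to take traces, and it says nothing about other extensions.

\begin{question}
Can countably closed set forcing destroy Replacement? Is there a model of $\ZFCR$ none of whose proper set-generic extensions satisfies Replacement?
\end{question}

\end{document}
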